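\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HD}{\mathsf{HD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Every planar $(p,2)$-theorem is near-linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of convex sets satisfies a $(p,2)$-theorem if its subfamilies with no $p$ pairwise disjoint members can be pierced by a number of points depending only on $p$. In the plane this happens exactly when, for some $k$, the class has no $k$ members that meet pairwise while no three of them share a point. Keller, Smorodinsky and Tardos proved the bound $O(k^4p^{16})$ for such classes, and the best exponent of $p$ known in this generality has been $4$.

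We prove the following.
(i) The right exponent is $1$: $p(\log kp)^{O(\log k)}$ points suffice. A bound linear in $p$ is false already for $k=3$.
(ii) In every such class, the $(p,q)$-property guarantees a transversal of the optimal size $p-q+1$ as soon as $q\ge Ck^4\log^3p$.
(iii) \emph{Every} family of planar convex sets with the $(p,q)$-property, where $q\ge C\log^3p$, splits into $p-q+1$ pairwise intersecting subfamilies.

All three results rest on a near-linear analogue of the weak $\eps$-net theorem, in which points are replaced by pairwise intersecting subfamilies.
\end{abstract}

\section{Introduction}

\subsection{Background}

Throughout, a \emph{family} is a finite family of non-empty compact convex sets, in the plane unless stated otherwise. Logarithms are to base $2$. A family $\F$ has the \emph{$(p,q)$-property} if $|\F|\ge p$ and any $p$ of its members include $q$ with a common point. We write $\tau(\F)$ for the least size of a \emph{transversal}, that is, of a point set meeting every member.

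Alon and Kleitman~\cite{AK} proved that for $p\ge q\ge d+1$, the $(p,q)$-property in $\R^d$ bounds $\tau$ in terms of $p,q,d$. The optimal bound is the Hadwiger--Debrunner number $\HD_d(p,q)$. It is never smaller than $p-q+1$, and in the plane the classical case of equality reads as follows.

\begin{theorem}[Hadwiger and Debrunner \cite{HD}]\label{thm:HD}
If $p\ge q\ge3$ and $q>p/2+1$, then $\HD_2(p,q)=p-q+1$.
\end{theorem}

Keller, Smorodinsky and Tardos~\cite{KST} greatly improved the Alon--Kleitman bounds. In the plane they showed that $\HD_2(p,3)=O(p^4)$, and that $\HD_2(p,q)\le p-q+2$ for $q\ge p^{1/2+\eta}$ and large $p$. Rubin's weak $\eps$-nets of size $O(\eps^{-3/2-\eta})$~\cite{Rubin} lower these exponents. Recently Keller~\cite{KelExact} obtained the exact value $p-q+1$ for $q\ge p^{1/3+\eta}$, and proved that lowering the exponent $1/3$ is equivalent to lowering Rubin's exponent. In the other direction, $\HD_d(p,d+1)\ge p^{d-o(1)}$~\cite{KelLower}, and weak $\eps$-nets in $\R^3$ may need $\Omega(\eps^{-3/2})$ points~\cite{BBZ}.

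For $q=2$ there is no general bound. Long segments in general position meet pairwise, yet a point pierces at most two of them. This example is the only obstruction, in the following sense.

\begin{definition}
A family is \emph{exactly $2$-intersecting}~\cite{KST} if every two of its members meet and no three have a common point. For $k\ge3$, we call a family \emph{$k$-tame} if it has no exactly $2$-intersecting subfamily of size $k$.
\end{definition}

If all pairwise intersecting subfamilies of $\F$ have transversals of size $c$, then $\F$ is $(2c+1)$-tame. So tameness is necessary for a $(p,2)$-theorem. It is also sufficient.

\begin{theorem}[{\cite[Section 3]{KST}}]\label{thm:KST}
A $k$-tame family with the $(p,2)$-property satisfies $\tau=O(k^4p^{16})$. Moreover, a family in which every $k$ members have union complexity less than $\binom k2$ is $k$-tame.
\end{theorem}

For fixed $k$, the exponent $16$ can be lowered to $4$ using the four partial orders of Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik~\cite{LMPT}; see also Keller and Smorodinsky~\cite{KS}. Linear or near-linear bounds have been proved for particular shapes, such as pseudo-discs~\cite{CH} and axis-parallel rectangles (see~\cite{KS}), by arguments that use the shape.

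\subsection{A near-linear $(p,2)$-theorem}

Our main result shows that the shape plays no role in the exponent.

\begin{theorem}\label{thm:p2}
There is an absolute constant $C$ such that every $k$-tame family $\F$ with the $(p,2)$-property satisfies
\[
\tau(\F)\le p\,(\log kp)^{C\log k}.
\]
\end{theorem}

Thus there is a dichotomy. A class of planar convex sets either has no $(2,2)$-theorem, or has a $(p,2)$-theorem with a bound of $p\cdot\mathrm{polylog}\,p$. In particular, this bound holds under the union complexity hypothesis of Theorem~\ref{thm:KST}.

Some superlinear factor is unavoidable. Walczak~\cite{Wal} constructed families of $n$ segments, with no three pairwise intersecting, whose largest pairwise disjoint subfamily has size $o(n)$. These families are $3$-tame and have $\tau\ge n/2$.

\subsection{Partitions into cliques and a tight $(p,q)$-theorem}

A \emph{clique} is a pairwise intersecting family. Let $\theta(\F)$ be the least number of cliques into which $\F$ can be partitioned. Clearly $\theta\le\tau$. Our basic tool needs no tameness assumption.

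\begin{theorem}\label{thm:net}
There is an absolute constant $C_0\ge1$ with the following property. Let $\mu$ be a finitely supported measure of total mass $t\ge1$ such that $\mu(K)\ge1$ for all $K\in\F$. Then
\[
\theta(\F)\le C_0\,t\log^2(2t).
\]
\end{theorem}

With $\tau$ in place of $\theta$, a bound of this form would give near-linear weak $\eps$-nets in the plane, whose existence is a well-known open problem. For tame families the two parameters have the same order. Indeed, a clique in a $k$-tame family either has fewer than $k$ members or has the $(k,3)$-property. Hence
\begin{equation}\label{eq:ck}
\tau(\F)\le c_k\,\theta(\F),\qquad\text{where } c_k=\max\{k,\HD_2(k,3)\}=O(k^4).
\end{equation}

\begin{corollary}\label{cor:net}
If every member of a $k$-tame family contains an $\eps$-fraction of a finite point set, then $O(k^4\eps^{-1}\log^2(2/\eps))$ points pierce the family.
\end{corollary}

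We also obtain the optimal bound $p-q+1$ once $q$ is polylogarithmic in $p$.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ such that every family $\F$ with the $(p,q)$-property, $p\ge q\ge2$, satisfies:
\begin{enumerate}
\item[(a)] $\theta(\F)\le p-q+1$, if $q\ge C\log^3p$;
\item[(b)] $\tau(\F)\le p-q+1$, if $\F$ is $k$-tame and $q\ge Ck^4\log^3p$.
\end{enumerate}
\end{theorem}

Equality is attained by $p-q$ disjoint discs together with $q$ concentric discs that avoid them. A polylogarithmic range was known for axis-parallel boxes~\cite{KS}. For general planar convex sets, the known range is $q\ge p^{1/3+\eta}$~\cite{KelExact}.

We stress that our bounds on $\tau$ assume tameness. They do not improve the known estimates of $\HD_d(p,q)$ for unrestricted families.

\subsection{Organization of the paper}

Section~\ref{sec:cliques} proves Theorem~\ref{thm:net} and deduces that a family with a large transversal number contains a comparably large subfamily of small depth. Section~\ref{sec:p2} uses this to prove Theorem~\ref{thm:p2}, and Section~\ref{sec:exact} uses it to prove Theorem~\ref{thm:exact}. Section~\ref{sec:discussion} contains remarks and open questions.

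\section{From Measures to Cliques}\label{sec:cliques}

\subsection{Proof of Theorem~\ref{thm:net}}

Convex sets that span a common vertical slab are partially ordered from bottom to top. This observation goes back at least to~\cite{LMPT}, and it was combined with divide and conquer by Agarwal and Mustafa~\cite{AM} to find large disjoint subfamilies. We use the measure to assign each member to a single slab and to bound the height of the order there.

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Rotate the plane so that no vertical line contains two points of the support of $\mu$. At most $8t$ points have mass at least $1/8$. The members containing one of these points can be partitioned into at most $8t$ cliques. Remove these points and these members. Every remaining member still has mass at least $1$.

Scan the remaining points from left to right, closing a group whenever its mass reaches $1/8$. This gives at most $8t+1$ groups, each of mass less than $1/4$. Put $h=\lceil\log(8t+1)\rceil$. Choose $2^h+1$ vertical lines, avoiding the support, so that each of the $2^h$ closed slabs between consecutive lines contains exactly one group or no point at all. These are the slabs of level $0$. For $1\le i\le h$, obtain the slabs of level $i$ by merging those of level $i-1$ in consecutive pairs. The masses of the slabs of any one level sum to at most $t$.

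Say that $K$ \emph{spans} a slab if it meets both bounding lines. The slabs of level $0$ spanned by $K$ form a consecutive run. Any other slab of level $0$ in which $K$ has positive mass contains, in its interior, the leftmost or the rightmost points of $K$. There are at most two such slabs, so $K$ has mass at least $1/2$ inside the run. The maximal slabs of the hierarchy contained in the run cover it, and there are at most two of them on each level. Therefore $K$ spans some slab $\Sigma$ of the hierarchy with
\begin{equation}\label{eq:piece}
\mu(K\cap\Sigma)\ge\frac1{4(h+1)}.
\end{equation}
Assign $K$ to one such slab.

Fix a slab $\Sigma$ and consider the members assigned to it. Write $K\prec K'$ if, on every vertical line in $\Sigma$, the section of $K$ lies strictly below the section of $K'$. All these sections are non-empty, so $\prec$ is a strict partial order.

If $K\cap\Sigma$ and $K'\cap\Sigma$ are disjoint, then a line strictly separates them. This line is not vertical, since both sets span $\Sigma$. Hence $K$ and $K'$ are comparable. It follows that every antichain is a clique.

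The members of a chain are pairwise disjoint inside $\Sigma$. By~\eqref{eq:piece}, a chain has at most $4(h+1)\mu(\Sigma)$ members. Grouping the members by their height in the order partitions them into at most that many antichains. Summing over the slabs of all $h+1$ levels, we get
\[
\theta(\F)\le 8t+4(h+1)^2t=O\bigl(t\log^2(2t)\bigr).\qedhere
\]
\end{proof}

\subsection{A large subfamily of small depth}

The \emph{depth} of a family is the largest number of its members that have a common point. To treat $\theta$ and $\tau$ together, we let $(\varphi,c)$ stand for either of the following:
\begin{itemize}
\item $\varphi=\theta$ and $c=1$, on all families;
\item $\varphi=\tau$ and $c=c_k$, on $k$-tame families.
\end{itemize}
In both cases the class of families is closed under taking subfamilies, $\varphi$ is subadditive under unions, and
\[
\varphi\le\tau,\qquad \varphi\le c\,\theta .
\]

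For two intersecting members $A,B$, let $x(A,B)$ be the lexicographically smallest point of $A\cap B$. We use a standard consequence of Helly's theorem.

\begin{lemma}[{see \cite[Section 8.1]{Mat}}]\label{lem:lex}
If two or more members have a common point, then their lexicographically smallest common point equals $x(A,B)$ for some two of them.
\end{lemma}

\begin{proposition}\label{prop:sparse}
There is an absolute constant $C_1$ with the following property. If $P$ is a positive integer and $\varphi(\F)>9P$, then $\F$ has a subfamily of $P$ members whose depth is at most $C_1c\log^2(2P)$.
\end{proposition}

\begin{proof}
Put $w=\lceil 8C_0c\log^2(16P)\rceil$ and consider the linear program
\[
\text{maximize }\sum_{K\in\F}y_K\quad\text{subject to}\quad 0\le y_K\le1,\qquad \sum_{K\ni x}y_K\le w\ \text{ for all }x\in\R^2 .
\]
It has finitely many distinct constraints. Let $V$ be its value. By duality, there are a finitely supported measure $\mu$ and numbers $z_K\ge0$ such that
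\[
\mu(K)+z_K\ge1\ \text{ for all }K\in\F,\qquad w\,\mu(\R^2)+\sum_{K\in\F}z_K=V .
\]

We claim that $V\ge4P$. Suppose not. Then fewer than $8P$ members have $z_K\ge1/2$. Let $\F'$ consist of the other members. Each of them has mass at least $1$ under the measure $2\mu$, whose total mass is less than $8P/w$. If $\F'$ is non-empty, Theorem~\ref{thm:net} gives
\[
\varphi(\F')\le c\,\theta(\F')\le cC_0\,\frac{8P}{w}\log^2(16P)\le P.
\]
In any case $\varphi(\F)\le9P$, a contradiction.

Scale an optimal solution down so that $\sum y_K=4P$. Select each $K$ independently with probability $y_K$. The number of selected members has mean $4P$ and variance at most $4P$. By Chebyshev's inequality, it is less than $P$ with probability at most $4/9$.

Put $u=6w$. If some point lies in $u+2$ selected members, then by Lemma~\ref{lem:lex} there are selected members $A,B$ such that $x(A,B)$ lies in $u$ further selected members. For a fixed intersecting pair $A,B$, this event has probability at most
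\[
y_Ay_B\,\frac{w^u}{u!}\le y_Ay_B\Bigl(\frac{ew}{u}\Bigr)^u\le y_Ay_B\,2^{-u}.
\]
The sum over all pairs is at most $8P^22^{-u}<1/2$.

So some outcome has at least $P$ members and depth at most $u+1=O(c\log^2(2P))$. Keep $P$ of its members.
\end{proof}

\section{Proof of the $(p,2)$-Theorem}\label{sec:p2}

By Proposition~\ref{prop:sparse}, it remains to find many pairwise disjoint members in a tame family of polylogarithmic depth.

Fox and Pach~\cite{FP14} showed that an $n$-vertex string graph with no clique of size $s$ has an independent set of size $n/(\log n)^{O(\log s)}$. We cannot apply this directly without a loss, because our clique number grows with the depth. Instead we run their recursion with complete multipartite graphs in place of cliques. The depth then affects only the size of the parts, and not the number of rounds.

\subsection{Excluding a complete multipartite subgraph}

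Let $K_s(B)$ denote the complete $s$-partite graph with parts of size $B$. Subgraphs are not required to be induced.

\begin{lemma}\label{lem:multi}
If a $k$-tame family has depth at most $D$, where $D$ is a positive integer, then its intersection graph contains no $K_k(k^3D)$.
\end{lemma}

\begin{proof}
Suppose that the graph contains $K_k(B)$. Choosing one member from each part gives a clique of size $k$. By tameness, three of its members have a common point.

Fix three of the parts, and consider the triples with a common point that have one member in each of them. By Lemma~\ref{lem:lex}, every such triple consists of a pair $A,A'$ and a third member containing $x(A,A')$. There are at most $3B^2$ choices for the pair, and at most $D$ choices for the third member. Counting all $B^k$ cliques therefore gives
\[
B^k\le\binom k3\cdot3B^2D\cdot B^{k-3}.
\]
Hence $B\le3\binom k3D<k^3D$.
\end{proof}

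\subsection{Finding a large independent set}

Intersection graphs of planar convex sets are string graphs, and induced subgraphs of string graphs are string graphs. We need two known results.

\begin{theorem}[Lee \cite{Lee}]\label{thm:lee}
There is a constant $C_2\ge1$ such that from every string graph with $n\ge2$ vertices and $m$ edges one can delete at most $C_2\sqrt m$ vertices so that every remaining component has at most $2n/3$ vertices.
\end{theorem}

\begin{theorem}[Fox and Pach \cite{FP12}; see also \cite{FP14}]\label{thm:biclique}
There is a constant $b>0$ such that every string graph with $n\ge2$ vertices and at least $\delta n^2$ edges, $\delta>0$, contains a complete bipartite subgraph whose parts both have size at least $\delta^bn/\log n$.
\end{theorem}

\begin{lemma}\label{lem:indep}
There is an absolute constant $a$ with the following property. Let $N\ge4$, and let $G$ be a string graph with $n\le N$ vertices that contains no $K_{2^j}(B)$. Then $G$ has an independent set of size at least $n/\bigl(B(\log N)^{aj}\bigr)$.
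\end{lemma}

\begin{proof}
Put $\delta=(4C_2\log N)^{-2}$ and $L=2\delta^{-b}\log N$. Since $\log N\ge2$, we have $L\le(\log N)^a$ for an absolute constant $a$. We prove the bound $n/(BL^j)$ by induction on $j$. If $j=0$, then $n<B$ and the claim is trivial.

Let $j\ge1$. Start with the whole vertex set as a single piece. Call a piece $U$ \emph{sparse} if $|U|\ge2$ and $U$ spans fewer than $\delta|U|^2$ edges. In each round, apply Theorem~\ref{thm:lee} to every sparse piece, and replace that piece by the resulting components.

A round deletes at most $C_2\sqrt\delta\,n$ vertices. Each new piece has at most two thirds of the vertices of its parent, so there are at most $2\log N$ rounds. When the process stops, at least $n/2$ vertices remain, and no edge joins two different pieces.

Let $U$ be a final piece with $|U|\ge2$. It is not sparse. By Theorem~\ref{thm:biclique}, it contains two disjoint sets, each of size at least $\delta^b|U|/\log N$, with all edges present between them. If both sets contained $K_{2^{j-1}}(B)$, then $G$ would contain $K_{2^j}(B)$. So the induction hypothesis applies to one of them, and $U$ contains an independent set of size at least
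\[
\frac{\delta^b|U|}{BL^{j-1}\log N}=\frac{2|U|}{BL^j}.
\]
This bound also holds when $|U|=1$. The union of these independent sets is independent and has size at least $n/(BL^j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p2}]
We may assume that $\tau(\F)>36$. Put $P=\lceil\tau(\F)/9\rceil-1$. Then $P\ge4$ and $9P<\tau(\F)\le12P$.

Proposition~\ref{prop:sparse} gives a subfamily $\Ss$ of $P$ members whose depth is at most an integer $D=O(k^4\log^2P)$. By Lemma~\ref{lem:multi}, its intersection graph contains no $K_{2^j}(k^3D)$, where $j=\lceil\log k\rceil$. By the $(p,2)$-property, its independent sets have fewer than $p$ members. Lemma~\ref{lem:indep} now yields
\[
\tau(\F)\le12P\le12p\,k^3D(\log P)^{aj}=O\bigl(p\,k^7(\log P)^{aj+2}\bigr).
\]
By Theorem~\ref{thm:KST}, $\log P=O(\log kp)$. Since $\log kp\ge2$, the constants and the factor $k^7$ are absorbed into $(\log kp)^{O(\log k)}$.
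\end{proof}

\section{Proof of the Tight $(p,q)$-Theorem}\label{sec:exact}

We follow the bootstrapping scheme of~\cite{KST}, in the sharpened form found by Keller~\cite{KelExact}. The new input is Proposition~\ref{prop:sparse}, which takes the place of the weak $\eps$-net theorem.

\subsection{Saving one point}

The following lemma is the planar case of~\cite[Lemma 2]{KelExact}. Its proof there uses a theorem of Kaiser and Rabinovich~\cite{KR}.

\begin{lemma}[Keller]\label{lem:absorb}
Let $\lambda\ge1$ and
\begin{equation}\label{eq:qlarge}
q\ge2\bigl(\lfloor\log(\lambda+1)\rfloor+1\bigr)^2+3.
\end{equation}
Suppose that a family $\F$ with the $(\lambda+q,q)$-property is partitioned into $\lambda$ pairwise disjoint members and two subfamilies, each of which has a common point. Then $\tau(\F)\le\lambda+1$.
\end{lemma}

The next dichotomy is also Keller's. She states it for the numbers $\HD_d(p,q)$ in~\cite[Proposition 1]{KelExact}. We need it for an individual family, so we include the short argument.

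\begin{lemma}\label{lem:transfer}
Suppose that $\F$ has the $(p,q)$-property, that $\lambda=p-q\ge1$, and that~\eqref{eq:qlarge} holds. Then either $\tau(\F)\le p-q+1$ or $\F$ has the $(p-3,q-2)$-property.
\end{lemma}

\begin{proof}
Suppose that some subfamily $\Ss$ of $p-3$ members has depth at most $q-3$. Add to it any three other members. The resulting $p$ sets include $q$ with a common point, and these must be the three added sets and $q-3$ members of $\Ss$. By Helly's theorem, $\F\setminus\Ss$ has a common point. Also, $\Ss$ contains a subfamily $\Cc$ of $q-3$ members with a common point.

There are $\lambda$ members in $\Ss\setminus\Cc$. If two of them meet, then $\tau(\F)\le(\lambda-1)+2$. Otherwise Lemma~\ref{lem:absorb} applies.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $(\varphi,c)$ be as in Section~\ref{sec:cliques}, and put
\[
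H(x)=Ac\log^3(2x),
\]
where $A\ge21$ is an absolute constant with $A\log(18/17)\ge C_1+2$. Both parts of the theorem follow from this claim: \emph{if $p\ge q\ge H(p)$ and $\F$ has the $(p,q)$-property, then $\varphi(\F)\le p-q+1$.}

We use strong induction on $p$. Note that $p\ge q\ge21$. If $p=q$, Helly's theorem applies. Otherwise~\eqref{eq:qlarge} holds for $\lambda=p-q$. By Lemma~\ref{lem:transfer}, we may assume that $\F$ has the $(p',q')$-property, where $p'=p-3$ and $q'=q-2$. It suffices to show that
\begin{equation}\label{eq:goal}
\varphi(\F)\le p'-q'+2 .
\end{equation}

If $q'>p'/2+1$, this follows from Theorem~\ref{thm:HD}. So assume that $q'\le p'/2+1$, and put $P=\lfloor p'/18\rfloor\ge1$.

\medskip\noindent\textbf{Case 1: $\varphi(\F)\le9P$.} Then $\varphi(\F)\le p'/2\le p'-q'+1$, which gives~\eqref{eq:goal}.

\medskip\noindent\textbf{Case 2: $\varphi(\F)>9P$.} Proposition~\ref{prop:sparse} gives a subfamily $\Ss$ of $P$ members whose depth $m$ satisfies $m\le C_1c\log^2(2p)$. Put
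\[
\Rr=\F\setminus\Ss,\qquad p''=p'-P,\qquad q''=q'-m .
\]
We have $p''\le17p/18$. The inequality $x^3-y^3\ge(x-y)x^2$, valid for $x\ge y\ge0$, gives
\[
H(p)-H(p'')\ge Ac\log(18/17)\log^2(2p)\ge m+2 .
\]
Hence $q''=q-2-m\ge H(p'')$.

The family $\Rr$ has at least $p''$ members. Any $p''$ of them, together with $\Ss$, include $q'$ sets with a common point, and at most $m$ of those sets belong to $\Ss$. So $q''\le p''$, and $\Rr$ has the $(p'',q'')$-property. By induction, $\varphi(\Rr)\le p''-q''+1$.

One point pierces $m$ members of $\Ss$, so $\varphi(\Ss)\le P-m+1$. Adding the two bounds gives
\[
\varphi(\F)\le(p'-P-q'+m+1)+(P-m+1)=p'-q'+2 .\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

The hypotheses of Theorem~\ref{thm:p2} cannot be weakened in the two obvious ways.

First, the result is specific to the plane. Every finite graph is the intersection graph of compact convex sets in $\R^3$~\cite{Weg}. Applying this to triangle-free graphs with $n$ vertices and independence number $O(\sqrt{n\log n})$~\cite{Kim}, we obtain $3$-tame families in $\R^3$ with the $(p,2)$-property and $\tau\ge n/2=\Omega(p^2/\log p)$.

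Second, tameness is needed even to bound $\theta$ near-linearly in $p$. Kyn\v{c}l~\cite{Kyn} constructed $n$ segments with no $n^{0.41}$ pairwise intersecting and no $n^{0.41}$ pairwise disjoint. For these, $\theta\ge p^{1.4}$. This contrasts with Theorems~\ref{thm:net} and~\ref{thm:exact}(a), which hold for all planar families.

Our results also locate the difficulty in the general planar problem. By Corollary~\ref{cor:net}, a family witnessing a lower bound of $\eps^{-1-\eta}$ for planar weak $\eps$-nets must contain an exactly $2$-intersecting subfamily of size $\eps^{-\eta/4+o(1)}$. Similarly, by Theorem~\ref{thm:exact}(b), a family with the $(p,q)$-property and $\tau>p-q+1$ must contain one of size $\Omega\bigl((q/\log^3p)^{1/4}\bigr)$.

Two questions remain open. Can the power of the logarithm in Theorem~\ref{thm:p2} be made independent of $k$? Does Theorem~\ref{thm:exact}(b) hold without tameness? By Keller's equivalence~\cite{KelExact}, a positive answer to the second question would give planar weak $\eps$-nets of size $\eps^{-1-o(1)}$.

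\end{document}
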